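\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[A short proof of Miles's criterion]{A short proof of Miles's criterion\\ for wind generated water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"uhler, Shatah, Walsh, and Zeng that critical layers in the wind destabilize a flat air--sea interface. One explicit substitution turns Rayleigh's equation into a linear system whose coefficients converge in $L^1$ as the wave speed becomes real, so no local analysis of the critical layers is needed. The argument allows surface tension, a vortex sheet, and several critical layers, and it requires only a $C^{2,\alpha}$ wind profile. It yields a necessary and sufficient condition for growth at a rate comparable to the density ratio. From this condition we also find that the original statement fails in one degenerate case, for which we give an explicit counterexample.
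\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a steady wind raises waves on still water. The air and the water are modeled as two-dimensional incompressible inviscid fluids of densities $\rho_+$ and $\rho_-$, subject to gravity and surface tension. At equilibrium, the water lies at rest in a layer of depth $h_-$, and the air moves horizontally in a layer of height $h<\infty$, with speed $U(x)$ at altitude $x$. Wave generation is understood as the linear instability of this state when the ratio $\ep:=\rho_+/\rho_-$ is small.

Without the air, a surface wave of wave number $k$ travels at a real speed $c_k$. Miles \cite{Miles} argued that the wind amplifies this wave through a \emph{critical layer}, an altitude $s$ where $U(s)=c_k$, provided that $c_kU''(s)<0$. The mathematical difficulty is that the perturbation in the air obeys Rayleigh's equation, and its coefficient $U''/(U-c)$ ceases to be integrable as the complex wave speed $c$ approaches $c_k$.

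The first rigorous proof is due to B\"uhler, Shatah, Walsh, and Zeng \cite[Theorem 4.1]{BSWZ}.\footnote{Statements and numbering from \cite{BSWZ} refer to the arXiv version of May 2015.} For $U\in C^4$, they pass to a real system of four equations, obtain logarithmic a priori bounds near each critical layer, and put the limiting system in normal form by invariant manifold theory. They then estimate the error, join the layers by induction, and conclude by degree theory. Liu and Zeng \cite{LZ} refined this local method. Liu \cite{Liu} used their results to study the two-phase spectrum for monotone flows, and Gui and Liu \cite{GL} treated circular flows.

The most direct earlier proof that we know is contained in the recent work of Li \cite{Li} on compressible air, which covers the incompressible problem with $U(0)=0$. There a contraction argument gives an expansion of the solution near each critical layer, with estimates uniform in $c$, and the eigenvalue is found by Rouch\'e's theorem. Li also obtains a convergence rate and uniqueness in a fixed neighborhood of $c_k$. These are not part of the theorem of \cite{BSWZ}, and we do not pursue them.

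\subsection*{Summary of results}

\subsubsection*{A proof without local analysis}
We replace the derivative of a solution $\phi$ of Rayleigh's equation by
\[
z=\phi'-a\log(U-c)\,\phi ,
\]
where $a$ is a fixed polynomial that agrees with $U''/U'$ at the critical layers. The pair $(\phi,z)$ solves a linear system on the whole of $[0,h]$, with at worst integrable singularities. The limit $c\to c_k$ then follows from dominated convergence and Gr\"onwall's inequality, and Miles's formula is read off from the imaginary part of the logarithm. This takes the place of the local expansions, their error estimates, and the matching between layers. The result is Theorem \ref{T:main}, whose proof uses nothing from the works above.

Several of the ingredients are borrowed. The unknown $z$ is a \emph{quasi-derivative}. Atkinson, Everitt, and Zettl \cite{AEZ} used this device for a Sturm--Liouville equation with an interior pole, and it is standard for distributional potentials and their approximation \cite{SS,GM}. Integration by parts against $\log(U-c)$ is also familiar from the theory of inviscid damping (see, e.g., \cite{Jia}). The functions $\CW$ and $H$ below are taken from \cite{BSWZ}, and Rouch\'e's theorem is applied to a holomorphic form of the dispersion relation as in \cite{Li}. Our contribution is the observation that one global quasi-derivative suffices, because the unstable wave speed approaches $c_k$ nontangentially.

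\subsubsection*{A degenerate case}
Let $s_1<\dots<s_m$ be the critical layers. The theorem of \cite{BSWZ} assumes $c_kU''(s_j)\le0$ for every $j$, with strict inequality for $j=m-1$ or $j=m$. We prove it as stated whenever $U''(s_m)\ne0$. If $U''(s_m)=0$, we prove it except for at most one value of $|k|$, the profile and the value of $c_k$ being given. This exception cannot be removed: Section \ref{S:degenerate} gives an analytic profile that satisfies all the hypotheses and violates the conclusion. Since the criterion in Theorem \ref{T:main}(a) is necessary as well as sufficient, it covers every case in which the original statement is true.

\section{The linearized problem}\label{S:linear}

Fix $k\ne0$, the gravitational constant $g>0$, the surface tension coefficient $\sigma\ge0$, and $\rho_-,h_->0$. The normal mode problem of \cite[Section 3.1]{BSWZ} is to find $(y,c)$ satisfying Rayleigh's equation
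\begin{equation}\label{E:Ray}
y''=\Big(k^2+\frac{U''}{U-c}\Big)y\qquad\text{on }(0,h),
\end{equation}
the boundary conditions
\begin{equation}\label{E:BC}
y(0)=1,\qquad y(h)=0,
\end{equation}
and the dispersion relation
\begin{equation}\label{E:disp}
\Lambda\,(c^2-c_k^2)+\ep R(c,\ep)=\ep\,\big(U(0)-c\big)^2\,y'(0).
\end{equation}
Here $\Lambda:=|k|\tanh(|k|h_-)$, the number $c_k$ is either root of $\Lambda c_k^2=g+\sigma k^2/\rho_-$, and
\[
R(c,\ep):=g+U'(0)\big(U(0)-c\big)+\frac{c\,|k|\,U(0)\big(1-\tanh^2(|k|h_-)\big)}{\tanh(|k|h)+\ep\tanh(|k|h_-)} .
\]
Relation \eqref{E:disp} is a rearrangement of \cite[(3.6)]{BSWZ}. A solution represents a mode with time dependence $e^{-ikct}$.

\begin{remark}
We use only that $\Lambda>0$, that $c_k$ is real and nonzero, and that $R$ is a polynomial in $c$ whose coefficients are real and continuous in $\ep\ge0$. The proof therefore applies equally to the relation obtained from \cite[Section 2]{Liu} for water at rest, in which $\Lambda=|k|\coth(|k|h_-)$ and the last term of $R$ is absent.
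\end{remark}

We say that the \emph{Miles instability occurs} if there is a constant $M$ such that, for all sufficiently small $\ep>0$, problem \eqref{E:Ray}--\eqref{E:disp} has a solution with
\begin{equation}\label{E:Miles}
|c-c_k|\le M\ep,\qquad \im c\ge \ep/M .
\end{equation}
This is the conclusion of \cite[Theorem 4.1]{BSWZ}.

For $c\in\C_+:=\{\im c>0\}$, let $\phi_c$ be the solution of \eqref{E:Ray} with $\phi_c(h)=0$ and $\phi_c'(h)=1$. The equation is regular for such $c$, so $\phi_c(0)$ and $\phi_c'(0)$ are holomorphic on $\C_+$.

\section{Instability due to critical layers}\label{S:instability}

From now on we assume that $U\in C^2([0,h])$, that
\begin{equation}\label{E:H1}
U^{-1}(\{c_k\})=\{s_1<\dots<s_m\}\subset(0,h),\qquad m\ge1,
\end{equation}
and that
\begin{equation}\label{E:H2}
U'(s_j)\ne0,\qquad \frac{U''(x)-U''(s_j)}{x-s_j}\in L^1(0,h),\qquad j=1,\dots,m.
\end{equation}
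The integrability condition holds if $U\in C^{2,\alpha}$ for some $\alpha>0$, and in particular if $U\in C^4$. We write $V:=U-c_k$.

\begin{theorem}\label{T:main}
Assume \eqref{E:H1}--\eqref{E:H2}. Then $\phi:=\lim_{\delta\to0+}\phi_{c_k+i\delta}$ exists uniformly on $[0,h]$. Put
\[
\Sigma:=\sum_{j=1}^m\frac{U''(s_j)}{|U'(s_j)|}\,|\phi(s_j)|^2 .
\]
\begin{enumerate}
\item[(a)] The Miles instability occurs if and only if $c_k\Sigma<0$. In that case $\phi(0)\neq0$, and there are solutions of \eqref{E:Ray}--\eqref{E:disp} with $c=c_k+\ep c_1+o(\ep)$, where
\begin{equation}\label{E:rate}
\im c_1=-\frac{\pi\,V(0)^2\,\Sigma}{2\Lambda c_k\,|\phi(0)|^2}.
\end{equation}
\item[(b)] Suppose that $c_kU''(s_j)\le0$ for all $j$. Then the Miles instability occurs in each of the following cases:
\begin{enumerate}
\item[(i)] $U''(s_m)\ne0$;
\item[(ii)] $m\ge2$, $U''(s_{m-1})\ne0$, and $\phi(s_{m-1})\ne0$;
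\item[(iii)] $U''$ is nonzero at two consecutive critical layers.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The sufficiency in (a) and formula \eqref{E:rate} agree with \cite[Section 4.4]{BSWZ}. The hypothesis of \cite[Theorem 4.1]{BSWZ} is that either (i) holds, or (ii) holds without the requirement $\phi(s_{m-1})\ne0$. Section \ref{S:degenerate} shows that this requirement is almost always met, but cannot be dropped.
\end{remark}

\subsection*{Outline of the proof}
We first construct $\phi$ (Lemma \ref{L:limit}). Next we compute $\im(\phi'\bar\phi)$ at the interface (Lemma \ref{L:flux}) and restrict the zeros of $\phi$ (Lemma \ref{L:zeros}). Finally we set $c=c_k+\ep\zeta$, which makes the dispersion relation an affine equation for $\zeta$ in the limit $\ep\to0$.

\subsection{Regularization of Rayleigh's equation}

Choose a real polynomial $a$ with
\[
a(0)=a(h)=0,\qquad a(s_j)=\frac{U''(s_j)}{U'(s_j)}\quad(j=1,\dots,m),
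\]
and let $b:=U''-aU'$. Then $b(s_j)=0$. Since $aU'\in C^1$ and the zeros of $V$ are simple, \eqref{E:H2} gives
\begin{equation}\label{E:integrable}
b/V\in L^1(0,h),\qquad \log|V|\in L^2(0,h).
\end{equation}

For $c\in\C_+$, the function $U-c$ takes values in the lower half plane. Using the principal logarithm, define
\[
L_c:=\log(U-c),\qquad Q_c:=aL_c,\qquad r_c:=\frac{b}{U-c}-a'L_c ,
\]
so that $Q_c'+r_c=U''/(U-c)$. Put $z_c:=\phi_c'-Q_c\phi_c$. Then \eqref{E:Ray} gives $z_c'=(k^2+r_c)\phi_c-Q_c\phi_c'$, and hence $X_c:=(\phi_c,z_c)^T$ solves
\begin{equation}\label{E:system}
X_c'=A_cX_c,\qquad X_c(h)=\begin{pmatrix}0\\1\end{pmatrix},\qquad
A_c:=\begin{pmatrix}Q_c&1\\ k^2+r_c-Q_c^2&-Q_c\end{pmatrix}.
\end{equation}

As $c\to c_k$ in $\C_+$, the functions $L_c$, $Q_c$, $r_c$ converge at every $x\notin\{s_1,\dots,s_m\}$ to
\[
L:=\log|V|-i\pi\chi_{\{V<0\}},\qquad Q:=aL,\qquad r:=\frac bV-a'L .
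\]
Let $A$ be the matrix in \eqref{E:system} with $Q,r$ in place of $Q_c,r_c$. By \eqref{E:integrable}, $A\in L^1(0,h)$. A linear system with integrable coefficients has a unique absolutely continuous solution for data prescribed at any point. We may therefore define $X=(\phi,z)^T$ on $[0,h]$ by
\[
X'=AX,\qquad X(h)=(0,1)^T,
\]
and $X$ is nowhere zero. Away from the critical layers we have $Q'+r=U''/V$, so there $\phi$ is $C^2$ and
\begin{equation}\label{E:limitRay}
\phi'=Q\phi+z,\qquad \phi''=\Big(k^2+\frac{U''}{V}\Big)\phi .
\end{equation}
Because $a(0)=0$, we also have $z_c(0)=\phi_c'(0)$ and $z(0)=\phi'(0)$. The next lemma identifies $\phi$ with the limit in Theorem \ref{T:main}.

\begin{lemma}\label{L:limit}
Let $N\ge1$. If $c\to c_k$ in $\C_+$ with $|c-c_k|\le N\im c$, then $X_c\to X$ uniformly on $[0,h]$.
\end{lemma}

\begin{proof}
Since $\im c\le|U-c|$, we have
\[
|V|\le|U-c|+|c-c_k|\le(1+N)\,|U-c| .
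\]
Hence, for $|c-c_k|\le1$ and with $C$ independent of $c$,
\[
|L_c|\le C+\big|\log|V|\big|,\qquad \Big|\frac{b}{U-c}\Big|\le(1+N)\Big|\frac bV\Big| .
\]
By \eqref{E:integrable} and dominated convergence, $A_c\to A$ in $L^1$. Gr\"onwall's inequality, applied to
\[
(X_c-X)'=A_c(X_c-X)+(A_c-A)X,\qquad (X_c-X)(h)=0,
\]
now gives
\[
\|X_c-X\|_{L^\infty}\le\|A_c-A\|_{L^1}\,\|X\|_{L^\infty}\,e^{\|A_c\|_{L^1}}\to0 .\qedhere
\]
\end{proof}

\subsection{Two properties of the limiting solution}

Set $s_0:=0$ and $s_{m+1}:=h$.

\begin{lemma}\label{L:flux}
We have $\im\big(\phi'(0)\overline{\phi(0)}\big)=-\pi\Sigma$.
\end{lemma}

\begin{proof}
Let $\CW:=\im(\phi'\bar\phi)$. The second equation in \eqref{E:limitRay} has real coefficients, so $\CW$ is constant on each interval $(s_j,s_{j+1})$. The first equation gives
\[
\CW=\im(z\bar\phi)-\pi a\,\chi_{\{V<0\}}\,|\phi|^2 .
\]
Here $z$, $\phi$, and $a$ are continuous, while $\chi_{\{V<0\}}$ jumps by $-\operatorname{sgn}U'(s_j)$ as $x$ increases through $s_j$. Therefore
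\[
\CW(s_j+)-\CW(s_j-)=\pi\,\frac{U''(s_j)}{|U'(s_j)|}\,|\phi(s_j)|^2,\qquad j=1,\dots,m .
\]
Sum over $j$ and use $\CW(h)=0$.
\end{proof}

\begin{lemma}\label{L:zeros}
The function $\phi$ has at most one zero in each closed interval $[s_j,s_{j+1}]$, $0\le j\le m$. In particular, $\phi(s_m)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\xi_1<\xi_2$ are two zeros in one such interval. On $(\xi_1,\xi_2)$ we have $V\ne0$, and we define
\[
H:=\re(\phi'\bar\phi)-\frac{V'}{V}|\phi|^2=\re(z\bar\phi)+\Big(\re Q-\frac{V'}{V}\Big)|\phi|^2 .
\]
Differentiating the first expression and using \eqref{E:limitRay}, we find
\begin{equation}\label{E:Hprime}
H'=k^2|\phi|^2+\Big|\phi'-\frac{V'}{V}\phi\Big|^2 .
\end{equation}
Let $\xi$ be either endpoint. As $\phi'=Q\phi+z\in L^2$ and $\phi(\xi)=0$, the Cauchy--Schwarz inequality gives $|\phi(x)|^2=o(|x-\xi|)$. Also $\re Q-V'/V=O(|x-\xi|^{-1})$, because the zeros of $V$ are simple. The second expression for $H$ then shows that $H\to0$ at both endpoints. By \eqref{E:Hprime}, $\phi$ vanishes identically on $(\xi_1,\xi_2)$, and so does $z=\phi'-Q\phi$. This is impossible, since $X$ is nowhere zero. The last assertion follows from $\phi(s_{m+1})=\phi(h)=0$.
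\end{proof}

\subsection{The unstable wave speed}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $\ep>0$ and $\zeta\in\C_+$, write $c=c_k+\ep\zeta$ and define the holomorphic function
\[
F_\ep(\zeta):=\big[\Lambda\zeta(2c_k+\ep\zeta)+R(c,\ep)\big]\phi_c(0)-\big(U(0)-c\big)^2\phi_c'(0).
\]
Problem \eqref{E:Ray}--\eqref{E:disp} has a solution with this $c$ if and only if $F_\ep(\zeta)=0$. Indeed, any solution $y$ is a nonzero multiple of $\phi_c$, and then \eqref{E:disp} says that $F_\ep(\zeta)=0$. Conversely, if $F_\ep(\zeta)=0$, then $\phi_c(0)\ne0$, for otherwise $\phi_c'(0)$ would vanish too. So $y=\phi_c/\phi_c(0)$ is a solution.

The ratio $|c-c_k|/\im c=|\zeta|/\im\zeta$ is bounded on compact subsets of $\C_+$. By Lemma \ref{L:limit}, as $\ep\to0$, $F_\ep$ converges uniformly on such sets to
\[
F_0(\zeta):=\big[2\Lambda c_k\zeta+R(c_k,0)\big]\phi(0)-V(0)^2\phi'(0).
\]
If $\phi(0)=0$, then $\Sigma=0$ by Lemma \ref{L:flux}, and $F_0$ is a nonzero constant because $V(0)\ne0$ and $X(0)\ne0$. If $\phi(0)\ne0$, then $F_0$ has exactly one zero in $\C$, namely
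\[
c_1:=\frac{1}{2\Lambda c_k}\Big(V(0)^2\,\frac{\phi'(0)}{\phi(0)}-R(c_k,0)\Big),
\]
and Lemma \ref{L:flux} shows that $\im c_1$ is given by \eqref{E:rate}. Thus $F_0$ has a zero in $\C_+$ if and only if $c_k\Sigma<0$.

Suppose that $c_k\Sigma<0$. By Rouch\'e's theorem, each closed disc in $\C_+$ centered at $c_1$ contains exactly one zero of $F_\ep$ once $\ep$ is small enough. This gives solutions with $c=c_k+\ep c_1+o(\ep)$, and they satisfy \eqref{E:Miles}. Conversely, if the Miles instability occurs, then for all small $\ep$ the function $F_\ep$ has a zero in the compact set $\{|\zeta|\le M,\ \im\zeta\ge1/M\}$. Any limit point of these zeros as $\ep\to0$ is a zero of $F_0$ in $\C_+$, so $c_k\Sigma<0$. This proves (a).

Under the sign condition in (b), no term of $c_k\Sigma$ is positive. It is therefore enough to find one $j$ with $U''(s_j)\phi(s_j)\ne0$. This is assumed in case (ii), and it follows from Lemma \ref{L:zeros} in cases (i) and (iii).
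\end{proof}

\section{An inflection point at the highest critical layer}\label{S:degenerate}

It remains to examine the condition $\phi(s_{m-1})\ne0$ when $m\ge2$ and $U''(s_m)=0$. In this case $a(s_m)=0$, so $Q$ and $\phi'=Q\phi+z$ extend continuously across $s_m$. Moreover, $U''/V$ is integrable near $s_m$ by \eqref{E:H2}. Hence, on all of $(s_{m-1},h]$, the function $\phi$ is the unique $C^1$ solution of the regular initial value problem
\begin{equation}\label{E:regular}
\phi''=\Big(k^2+\frac{U''}{V}\Big)\phi,\qquad \phi(h)=0,\quad\phi'(h)=1 .
\end{equation}
In particular, it is real there. Note that $\phi$ depends only on $V$ and $k^2$.

\begin{proposition}\label{P:one}
Let $V$ be fixed, with $m\ge2$ and $V''(s_m)=0$. Then $\phi(s_{m-1})=0$ for at most one value of $k^2$.
\end{proposition}

\begin{proof}
Let $(\phi,z)$ and $(\tilde\phi,\tilde z)$ correspond to $k$ and $\tilde k$, with the same polynomial $a$, and suppose that $\phi(s_{m-1})=\tilde\phi(s_{m-1})=0$. Both functions vanish at $h$ as well. By Lemma \ref{L:zeros}, they have no zero in $(s_{m-1},h)$. Since they are real there, $\phi\tilde\phi$ has a fixed sign on this interval. The systems for the two pairs give
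\[
(z\tilde\phi-\tilde z\phi)'=(k^2-\tilde k^2)\,\phi\tilde\phi .
\]
Integrating over $[s_{m-1},h]$, we obtain $k^2=\tilde k^2$.
\end{proof}

The exceptional value does occur.

\begin{example}\label{X:counter}
Take $k=1$, $h=2$, and $c_k>0$. Let $U(x):=c_k+f(x-1)$, where
\[
f(t):=\sum_{n\ge0}\frac{(-4)^n\,t^{n+1}}{n!\,(n+1)!}=t-2t^2+\cdots .
\]
This entire function satisfies $tf''=-4f$. It is negative for $t<0$, and it equals $\frac12\sqrt t\,J_1(4\sqrt t)$ for $t>0$. The positive zeros of the Bessel function $J_1$ are simple, and the first two are $3.83\ldots$ and $7.01\ldots$ \cite[Table 9.5]{AS}. So $f$ has exactly two zeros in $[-1,1]$, namely $0$ and some $t_*\in(0,1)$, and both are simple. Thus
\[
m=2,\qquad s_1=1,\qquad s_2=1+t_*,\qquad U''(s_1)=-4,\qquad U''(s_2)=0 ,
\]
and every hypothesis of \cite[Theorem 4.1]{BSWZ} holds, with strict inequality for $j=m-1$.

In the variable $t=x-1$, the equation in \eqref{E:regular} is $\phi''=(1-4/t)\phi$, and direct substitution shows that
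\[
\phi=t\,(t-1)\,e^{1-t},\qquad 0<t\le1 .
\]
Hence $\phi(s_1)=0$. Together with $U''(s_2)=0$, this gives $\Sigma=0$. By Theorem \ref{T:main}(a), the Miles instability does not occur. Multiplying $f$ by a positive constant does not change $\phi$, so one can also arrange that $U(0)=0$.
\end{example}

\begin{remark}
The example contradicts the lower bound of order $\ep$ on $\im c$; we make no claim about slower growth. The step of \cite{BSWZ} that it affects is at the end of the proof of Lemma 4.5 there. The nonvanishing of the solution at $s_{m-1}$ is deduced from a nonzero jump of $\CW$ at $s_m$, but that jump is proportional to $U''(s_m)$. The case $U''(s_m)\ne0$, which includes Miles's criterion for a single critical layer, is unaffected. So is the sufficient condition in \cite{Li}, which asks for strict inequality at the highest layer.
\end{remark}

\end{document}
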